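# Li–Yau inequalities for reaction–diffusion systems with unequal diffusivities: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kräss and Zacher proved Li–Yau and Harnack inequalities for linear reaction–diffusion systems with equal diffusivities, under a curvature-dimension condition. They asked what happens for unequal diffusivities. We remove both assumptions. There is a threshold $\theta_*\in[0,1)$, given by a Perron eigenvalue problem, such that the Li–Yau inequality with parameter $\theta$ holds on $\mathbb R^n$ if and only if $\theta\ge\theta_*$. The threshold vanishes exactly when the diffusivities are equal. Above it, the optimal bound is $n/(2t)+O(t^{-2})$, and a local inequality holds, also on manifolds. We also prove Harnack inequalities with optimal exponents.

## 1. Introduction

Let $M$ be a complete connected Riemannian $n$-manifold. We study smooth solutions of

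$$\partial_tu_i=d_i\Delta u_i+(Lu)_i,\qquad (Lu)_i=\sum_jk_{ij}(u_j-u_i),\qquad 1\le i\le m,\tag{1}$$

with constants $d_i>0$ and $k_{ij}\ge0$, $k_{ii}=0$. For a positive solution put $v=\log u$ and $\Upsilon(z)=e^z-1-z$, and define

$$E_i=d_i|\nabla v_i|^2+\sum_jk_{ij}\Upsilon(v_j-v_i),\qquad Q_i^\theta=(1-\theta)E_i-\partial_tv_i\qquad(0\le\theta<1).$$

Equation (1) becomes

$$\partial_tv_i=d_i\Delta v_i+(Lv)_i+E_i.\tag{2}$$

### Previous results

The case $m=1$ is due to Li and Yau [LY]. For systems, the best Li–Yau estimates I know are those of Kräss and Zacher [KZ]. They assume that $M=\mathbb R^n$, that all $d_i=1$, and that a hybrid curvature-dimension condition $CD_{hyb}(0,n')$ holds. They prove:

- $Q^\theta\le \frac{n'}{2(1-\theta)t}+C_\theta\rho^{-2}$ on $B_\rho$, for positive solutions on $B_{3\rho}$ and $0<\theta<1$ (Theorem 3.3);
- $Q^0\le n'/(2t)$ for positive solutions on $\mathbb R^n$ (Corollary 3.5);
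- on connected networks whose edges go both ways, a Harnack inequality (Corollary 4.3) with the factor
$$\Big(\frac{t_2}{t_1}\Big)^{n'/2}\exp\Big(\frac{|x_1-x_2|^2}{4(t_2-t_1)}+\frac{2\operatorname{dist}(i,j)^2}{k_{\min}(t_2-t_1)}\Big).$$

The curvature condition already fails for the star with three leaves; see [Z, §3]. The case of unequal $d_i$ is Open Problem 2 in [KZ, §5].

Földes and Poláčik [FP] proved a local Harnack inequality for cooperative systems, with a constant depending on the cylinder. The recent curvature-free theory in [DS] treats strongly local symmetric Dirichlet spaces, so it does not cover the coupling in (1).

### New results

From now on we assume only that $L$ is **irreducible**. Remark 5 shows that this loses no generality.

Let $\pi$ be the invariant probability vector of $L$, and put $p_t=e^{tL}$ and $D=\operatorname{diag}(d_i)$. Write

$$d_-=\min_i d_i,\qquad d_+=\max_i d_i,\qquad \bar d=\sum_i\pi_id_i,\qquad k_+=\max_i\sum_jk_{ij}.$$

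Let $\lambda(s)$ be the Perron eigenvalue of $L+sD$. Let $\phi(s)>0$ be its right eigenvector, normalised by $\pi\cdot\phi(s)=1$. Define

$$\kappa_*=\sup_{s>0}\max_i\frac{-(L\log\phi(s))_i}{\lambda(s)},\qquad\theta_*=\frac{\kappa_*}{1+\kappa_*}.$$

**Theorem 1 (local inequality).** *Let $\theta_*<\theta<1$. There is $C=C(n,L,D,\theta)$ with the following property. If $\mathrm{Ric}\ge-K$ on $B(o,2\rho)$, where $K\ge0$, and $u$ is a positive solution on $(0,T)\times B(o,2\rho)$, then*

$$Q_i^\theta\le C\Big(\frac1t+\frac1{\rho^2}+K\Big)\quad\text{on }(0,T)\times B(o,\rho),\text{ for all }i.$$

*For $\theta<\theta_*$ this is false, even on $\mathbb R^n$.*

Let $G_\theta(t)$ be the supremum of $Q_i^\theta(t,x)$ over all $i$, all $x$, and all positive solutions on $(0,T)\times\mathbb R^n$ with $T>t$. This is the best possible global Li–Yau bound.

**Theorem 2 (sharp global inequality).**

(a) *If $\theta<\theta_*$, then $\inf_tG_\theta(t)>0$. If the $d_i$ are not all equal, then $G_0\equiv\infty$.*

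(b) *If $\theta\ge\theta_*$, then $G_\theta(t)\le C/t$ for all $t>0$.*

(c) *If $\theta>\theta_*$, then $G_\theta(t)=\frac n{2t}+O(t^{-2})$ as $t\to\infty$.*

(d) *If all $d_i$ are equal, then $G_0(t)=\frac n{2t}+\varphi(t)$, where*

$$\varphi(t)=\max_{i,l}\sum_jk_{ij}\log\frac{p_t(i,l)}{p_t(j,l)}\le Ce^{-ct}\log(2+1/t).$$

Let $Y$ be the Markov chain generated by $L$. Put

$$A_t=\int_0^td_{Y_s}\,ds,\qquad \Lambda(b)=\sup_{\beta\ge0}\big(b\beta-\lambda(\beta^2)\big).$$

**Theorem 3 (Harnack inequality).** *Let $\mathrm{Ric}\ge0$ and let $u$ be a positive solution on $(0,T)\times M$. Let $0<t_1<t_2<T$, and put $\tau=t_2-t_1$, $R=\operatorname{dist}(x_1,x_2)$ and $\mathcal H=u_i(t_1,x_1)/u_j(t_2,x_2)$.*

(a) *We have*

$$\mathcal H\le\frac1J\Big(\frac{d_+t_2}{d_-t_1}\Big)^{n/2},\quad\text{where}\quad J=\mathbb E_j\big[e^{-R^2/(4A_\tau)};Y_\tau=i\big]\ge p_\tau(j,i)\,e^{-R^2/(4d_-\tau)}.$$

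(b) *If $\tau\ge1$, then $\mathcal H\le C(t_2/t_1)^{n/2}e^{R^2/(4\bar d\tau)}$. If also $R\le V\tau$, then $\mathcal H\le C_V(t_2/t_1)^{n/2}e^{\tau\Lambda(R/\tau)}$. On $\mathbb R^n$, the exponent $n/2$, the constant $4\bar d$ and the function $\Lambda$ are optimal.*

(c) *If all $d_i=d$, then*

$$\mathcal H\le\Big(\frac{t_2}{t_1}\Big)^{n/2}e^{R^2/(4d\tau)}\max_l\frac{p_{t_1}(i,l)}{p_{t_2}(j,l)}.$$

*On $\mathbb R^n$, for every choice of $i,j,t_1,t_2,x_1,x_2$, some solution attains equality.*

**Proposition 4 (size of the threshold).** *Put $\delta=1-\bar d/d_+$ and $\pi_{\min}=\min_i\pi_i$. Then*

$$\delta\le\theta_*\le\frac{\delta}{\delta+\pi_{\min}}<1.$$

*In particular, $\theta_*=0$ if and only if all $d_i$ are equal. If $m=2$ and $k_{12}=k_{21}$, then $\theta_*=(d_+-d_-)/(2d_+)$.*

Theorems 1 and 2 answer Open Problem 2 of [KZ]. For equal diffusivities they show that the curvature condition is unnecessary. In that case Theorems 2(d) and 3(c) replace the global bounds of [KZ] by the optimal ones.

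The constant in Theorem 1 comes from a compactness argument and is not explicit, unlike the coefficient of $1/t$ in [KZ]. I make no claim about the local inequality at $\theta=\theta_*$, or about infinitely many species.

The proof rests on the fact that $\Delta$ and $\partial_t$ map solutions to solutions, even when $D$ and $L$ do not commute. I borrow three ideas: the maximum principle argument of [LY], the use of Bernstein's theorem for ancient solutions by Lin and Zhang [LZ], and the reduction to the heat kernel of Weber and Zacher [WZ].

Inequalities between vectors are componentwise. Constants $c,C>0$ depend only on $n,L,D$ and on fixed parameters such as $\theta,\kappa,\varepsilon,V$.

## 2. Plane waves and the threshold

By irreducibility, $p_t(i,j)\to\pi_j$ exponentially fast, and there is $c_0\in(0,1]$ such that

$$p_t(i,i)\ge c_0,\qquad p_t(i,j)\ge c_0\min(1,t)^{m-1}\qquad(t>0).\tag{3}$$

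Also $p_t(i,i)\ge e^{-k_+t}$. The Feynman–Kac formula reads

$$\big(e^{t(L+zD)}\big)_{ij}=\mathbb E_i[e^{zA_t};Y_t=j],\qquad z\in\mathbb C.\tag{4}$$

The Perron eigenvalue is simple, so $\lambda$ and $\phi$ are real analytic. Applying (4) to $\phi(s)$ gives

$$c\,e^{t\lambda(s)}\le\mathbb E_ie^{sA_t}\le Ce^{t\lambda(s)}\qquad(t\ge0),\tag{5}$$

locally uniformly in $s\in\mathbb R$. Hence $\lambda$ is convex, by Hölder's inequality, and $d_-\le\lambda'\le d_+$.

We have $\lambda(0)=0$, $\phi(0)=\mathbf 1$ and $\lambda(s)=s\,\pi\cdot D\phi(s)$. Thus $\lambda'(0)=\bar d$, and convexity gives

$$\lambda(s)\ge\bar ds,\qquad\pi\cdot D\phi(s)\ge\bar d\qquad(s\ge0).\tag{6}$$

**Proof of Proposition 4.** Differentiating the eigenvalue equation gives $(L\phi'(0))_i=\bar d-d_i$. Letting $s\downarrow0$ in the definition of $\kappa_*$, we get

$$\kappa_*\ge d_+/\bar d-1,\tag{7}$$

which is equivalent to $\theta_*\ge\delta$.

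Since $\log y\le y-1$ and $\lambda\le sd_+$,

$$(L\log\phi)_l\le(L\phi)_l/\phi_l=\lambda-sd_l\le\lambda(1-d_l/d_+).$$

Since $\pi\cdot L\log\phi=0$, it follows that

$$-\pi_i(L\log\phi)_i=\sum_{l\ne i}\pi_l(L\log\phi)_l\le\delta\lambda.$$

So $\kappa_*\le\delta/\pi_{\min}$, which is the upper bound.

Finally let $m=2$, $k_{12}=k_{21}=k$ and $d_1\ge d_2$, and put $z=\log(\phi_1/\phi_2)$. The eigenvalue equations give $2k\sinh z=(d_1-d_2)s$. Hence

$$\max_i\big(-(L\log\phi)_i\big)=kz\le(d_1-\bar d)s\le(d_1/\bar d-1)\lambda,$$

so (7) is an equality. ∎

For $\xi\in\mathbb R^n$ and $s=|\xi|^2$, the plane wave $e^{\xi\cdot x+\lambda(s)t}\phi(s)$ solves (1). By (2), its value of $Q_i^\theta$ is the constant

$$q_i(\xi)=-(1-\theta)(L\log\phi(s))_i-\theta\lambda(s)\le-(1+\kappa_*)(\theta-\theta_*)\lambda(s).\tag{8}$$

**Proof of Theorem 2(a) and of the last claim of Theorem 1.** If $\theta<\theta_*$, then $\theta/(1-\theta)<\kappa_*$. So $q_i(\xi)>0$ for some $i$ and $\xi$. This rules out any bound tending to zero as $t,\rho\to\infty$.

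Now suppose $d_l<d_+$ for some $l$. Since $\lambda(s)\ge sd_+-k_+$, we have $(L\phi)_l/\phi_l\to\infty$ as $s\to\infty$. So the oscillation of $\log\phi(s)$ tends to infinity. The kernel of $L$ consists of the constants, so $|L\log\phi(s)|\to\infty$. This vector has $\pi$-mean zero, so its smallest component tends to $-\infty$. Thus $G_0\equiv\infty$. ∎

**Remark 5.** If every edge of a network lies on a directed cycle, then (1) splits into irreducible systems. Otherwise there is an edge $i\to j$ such that $i$ cannot be reached from $j$. Take the $x$-independent solution with initial value $\varepsilon$ on $j$ and all states reachable from $j$, and initial value $1$ elsewhere. Then $u_j=\varepsilon$, $e^{-k_+t}\le u_i\le1$ and $|\partial_tu_i|\le k_+$. So $Q^\theta_i(t)\to\infty$ as $\varepsilon\to0$, and no Li–Yau inequality holds for any $\theta<1$.

## 3. The local inequality

Call $Z_r(t_0,x_0)=(t_0-r^2,t_0]\times B(x_0,r)$ *admissible* if $\mathrm{Ric}\ge-r^{-2}$ on $B(x_0,r)$. Subcylinders of admissible cylinders are admissible. All cylinders in this section are admissible.

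We translate time so that $t_0=0$, and write $Z_r=Z_r(0,x_0)$ and $w(t)=w(t,x_0)$.

### 3.1. A spatial estimate

**Lemma 6.** *Let $0<\varepsilon<1$. Every positive solution on $Z_r$ satisfies, at $(0,x_0)$,*

$$-\Delta v_i\le\varepsilon|\nabla v_i|^2+C_\varepsilon r^{-2}.$$

*Proof.* Define

$$(\mathcal Af)_i=d_i\Delta f_i+2d_i\langle\nabla v_i,\nabla f_i\rangle+\sum_jk_{ij}\frac{u_j}{u_i}(f_j-f_i).$$

If $w$ solves (1), the product rule gives $(\partial_t-\mathcal A)(w/u)=0$. This applies to $w=\Delta u$.

Put $g_i=|\nabla v_i|^2$. Differentiate the equation

$$\partial_tv_i=d_i(\Delta v_i+g_i)+\sum_jk_{ij}(e^{v_j-v_i}-1).$$

Bochner's formula and the identity $2\langle a,b-a\rangle=|b|^2-|a|^2-|b-a|^2$ give

$$((\partial_t-\mathcal A)g)_i=-2d_i\big(|\nabla^2v_i|^2+\mathrm{Ric}(\nabla v_i,\nabla v_i)\big)-\sum_jk_{ij}\frac{u_j}{u_i}|\nabla v_j-\nabla v_i|^2.$$

Hence $P_i=(1-\varepsilon)g_i-\Delta u_i/u_i=-\Delta v_i-\varepsilon g_i$ satisfies

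$$((\partial_t-\mathcal A)P)_i\le-2(1-\varepsilon)d_i\Big(\frac{(P_i+\varepsilon g_i)^2}n-\frac{g_i}{r^2}\Big).$$

Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\chi=\eta(\operatorname{dist}(x,x_0)/r)^2\,\eta(-t/r^2)^2$. By Laplacian comparison,

$$|\partial_t\chi|+|\nabla\chi|^2/\chi\le Cr^{-2},\qquad\Delta\chi\ge-Cr^{-2}.$$

The cut locus is handled by Calabi's trick, as in [LY].

We may suppose that $\chi P_i$ has a positive maximum over $(t,x,i)$. At that point $(\partial_t-\mathcal A)(\chi P)\ge0$ and $\chi\nabla P_i=-P_i\nabla\chi$. Therefore

$$\chi(P_i+\varepsilon g_i)^2\le Cr^{-2}(P_i+\chi g_i)+Cr^{-1}\sqrt{\chi g_i}\,P_i.$$

Multiply by $\chi$ and put $X=\chi(P_i+\varepsilon g_i)$. Then $X^2\le C(r^{-2}X+r^{-1}X^{3/2})$, so $\chi P_i\le X\le Cr^{-2}$. ∎

Now let $w\ge0$ be a solution on $Z_r$. Apply Lemma 6 on subcylinders of radius $r/2$ to $w$ plus a positive constant, and let that constant tend to zero. We obtain $a_0=a_0(n,D)>0$ such that

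$$\Delta w\ge-a_0r^{-2}w,\qquad D\Delta w\ge-a_0r^{-2}w\qquad\text{on }\overline{Z_{r/2}}.\tag{9}$$

Thus $\partial_tw\ge(L-a_0r^{-2})w$ there. Since $p_t$ has nonnegative entries,

$$w(t)\ge e^{-a_0(t-t')/r^2}p_{t-t'}w(t')\qquad(-r^2/4\le t'<t\le0).\tag{10}$$

With $c_1=c_0e^{-a_0/4}$, (3) gives, for the same times,

$$w_i(t)\ge c_1w_i(t'),\qquad w_i(t)\ge c_1\min(1,t-t')^{m-1}w_j(t').\tag{11}$$

### 3.2. A lower bound for the time derivative

Estimate (9) gives only $\partial_tv_i\ge-k_+-a_0r^{-2}$. We remove the term $k_+$ by iteration.

**Lemma 7.** *There is $b_0>0$ such that every solution $u\ge0$ on $Z_r$ satisfies $\partial_tu\ge-b_0r^{-2}u$ on $Z_{r/2}$.*

*Proof.* Let $\Gamma(r)$ be the supremum of $-\partial_tv_i(0,x_0)$ over all $i$ and all positive solutions on admissible cylinders of radius $r$, in all complete $n$-manifolds. It suffices to prove $\Gamma(r)\le Cr^{-2}$.

The function $\Gamma$ is nonincreasing, and $\Gamma(r)\le k_++a_0r^{-2}$. This settles $r\le1$. Put $\gamma_0=k_++a_0$. We claim that there is $q\in(0,1)$ such that

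$$0<\gamma\le\gamma_0,\quad\Gamma(R)\le\gamma\quad\Longrightarrow\quad\Gamma\big(R+2\sqrt{\gamma_0/\gamma}\big)\le q\gamma.\tag{12}$$

Put $\tau=\gamma_0/\gamma\ge1$ and $h=2\sqrt\tau$. Let $u>0$ be a solution on $Z_{R+h}$. Since $\Gamma(R)\le\gamma$, the function $w=\partial_tu+\gamma u$ is a nonnegative solution on $Z_h$.

We have $\pi\cdot\partial_tu=\pi\cdot D\Delta u$ and $a_0h^{-2}\le\gamma/2$. So (9) for $u$ and (11) for $w$ give

$$\tfrac12\gamma\pi_iu_i(-\tau)\le\pi\cdot w(-\tau)\le w_i(0)/c_1.$$

Also by (11),

$$u_i(0)-u_i(-\tau)\le\int_{-\tau}^0w_i\,dt\le\tau w_i(0)/c_1.$$

Together these give $\gamma u_i(0)\le c_1^{-1}(2/\pi_{\min}+\gamma_0)\,w_i(0)$. This is (12) with $q=1-c_1/(2/\pi_{\min}+\gamma_0)$.

Define $R_0=1$ and $R_{l+1}=R_l+2q^{-l/2}$. Then $\Gamma(R_l)\le q^l\gamma_0$, $R_l\to\infty$ and $R_{l+1}\le Cq^{-l/2}$. For $R_l\le r\le R_{l+1}$ we conclude that $\Gamma(r)\le q^l\gamma_0\le Cr^{-2}$. ∎

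### 3.3. Limits on large cylinders

Consider a sequence of solutions $w^N\ge0$ on cylinders $Z_{r_N}(0,x_N)$, possibly in different manifolds. Write $w^N(t)=w^N(t,x_N)$. Call the sequence *tame* if $r_N\to\infty$ and $\limsup_N|w^N(t)|<\infty$ for every $t<0$. By (11), the bound is then locally uniform in $t<0$.

**Lemma 8.** *Every tame sequence has a subsequence along which*

$$w^N(t)\to\int_{[0,\infty)}e^{\lambda(s)t}\phi(s)\,\mu(ds)\quad\text{in }C^\infty_{loc}((-\infty,0)),$$

*for some nonnegative measure $\mu$.*

*Proof.* We first show that $(\partial_t+b_0r_N^{-2})w^N$ and $(\Delta+a_0r_N^{-2})w^N$ are tame, with the radii halved. They are nonnegative solutions by Lemma 7 and (9).

By (11), the value of the first sequence at $t$ is at most $c_1^{-1}$ times its average over $[t,t/2]$. That average is bounded. The second sequence is then bounded because $\pi\cdot D\Delta w^N=\pi\cdot\partial_tw^N$.

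By induction, each $\partial_t^j\Delta^lw^N$ equals a tame sequence plus a finite combination of tame sequences whose coefficients tend to zero. By Arzelà–Ascoli and a diagonal argument, we may assume that $(\Delta^lw^N)(t)\to W_l(t)$ in $C^\infty_{loc}$ for every $l$. The limits satisfy

$$\partial_t^jW_l\ge0,\qquad W_l'=LW_l+DW_{l+1}.$$

Bernstein's theorem says that a smooth function on $(-\infty,0)$ whose derivatives of all orders $j\ge0$ are nonnegative equals $\int_{[0,\infty)}e^{\ell t}\nu(d\ell)$ for a unique measure $\nu\ge0$. Let $\nu_l$ be the vector of measures representing $W_l$. Uniqueness of Laplace transforms gives $D\nu_{l+1}=(\ell-L)\nu_l$.

Write $\nu_0=y(\ell)\,(\pi\cdot\nu_0)$ with $\pi\cdot y=1$. Then, for $(\pi\cdot\nu_0)$-almost every $\ell$,

$$\big(D^{-1}(\ell-L)\big)^ly(\ell)\ge0\quad\text{for all }l\ge0.$$

If $\ell=0$, then $-Ly\ge0$ and $\pi\cdot Ly=0$. So $y=\mathbf 1=\phi(0)$.

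If $\ell>0$, write $\ell=\lambda(s)$ with $s>0$. The matrix $\mathsf T=(\ell-L)^{-1}D$ has positive entries, and $\mathsf T\phi(s)=\phi(s)/s$. For every $l$, the vector $y$ is a nonnegative combination of the columns of $\mathsf T^l$. By the Perron–Frobenius theorem, the directions of these columns converge to that of $\phi(s)$. Hence $y=\phi(s)$.

The change of variables $\ell=\lambda(s)$ finishes the proof. ∎

### 3.4. The reaction term

Let $u>0$ be a solution on $Z_r$. Fix $i$ and normalise $u_i(0)=1$. Define

$$\sigma=(b_0+16)r^{-2},\qquad w=\partial_tu+\sigma u,\qquad\omega=w_i(0)=\partial_tv_i(0)+\sigma,\qquad F(t)=-(Lv)_i(t).$$

By Lemma 7, $w\ge0$ on $Z_{r/2}$ and $\omega\ge16r^{-2}$. In particular $\sigma\le C\omega$.

Let $0<\tau\le c_1/(2\omega)$. Then $\tau<r^2/16$, so (11) for $w$ gives $\partial_tu_i\le\omega/c_1$ on $[-\tau,0]$. Together with $w\ge0$, this yields

$$u_i(-\tau)\ge1-\tau\omega/c_1\ge\tfrac12,\qquad u(0)\ge e^{-\sigma\tau}u(-\tau).\tag{13}$$

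Taking logarithms,

$$F(0)\le F(-\tau)+C\tau\omega.\tag{14}$$

Moreover, (11) and (13) give $u_j(0)\ge\frac12c_1\min(1,\tau)^{m-1}$. The choice $\tau=c_1/(2\omega)$ then gives

$$F(0)\le C\log(2+\omega).\tag{15}$$

**Proposition 9.** *For every $\kappa>\kappa_*$ there is $C$ such that $F(0)\le\kappa\omega+Cr^{-2}$.*

*Proof.* Suppose not. Then, for some fixed $i$, there are normalised solutions $u^N$ with

$$F^N(0)>\kappa\omega_N+Nr_N^{-2}.\tag{16}$$

By (15), $\omega_N\le\Omega$ for some $\Omega$, and $r_N\to\infty$. We may assume that $\omega_N\to\omega_\infty$.

Put $z^N=w^N/\omega_N$. Since $u_i^N(0)=z_i^N(0)=1$, both $u^N$ and $z^N$ are tame by (11). Fix $0<\tau\le c_1/(2\Omega)$. By (10),

$$\limsup_N z_i^N(-\tau)\le e^{k_+\tau}.\tag{17}$$

We shall show that, along a subsequence,

$$\lim_N\frac{F^N(-\tau)}{\omega_N}\le\frac{\kappa_*e^{k_+\tau}}{1-\tau\Omega/c_1}.\tag{18}$$

By (14) and (16), $\kappa$ is then at most the right side of (18) plus $C\tau$. Letting $\tau\to0$ contradicts $\kappa>\kappa_*$.

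*Case 1: $\omega_\infty>0$.* By Lemma 8 we may assume that $u^N(t)\to U(t)=\int e^{\lambda t}\phi\,d\mu$. By (13), $\mu\ne0$, so $U>0$.

Consider the probability measure $\tilde\mu=e^{-\lambda\tau}\phi_i\,\mu/U_i(-\tau)$. It satisfies $U_j(-\tau)/U_i(-\tau)=\int(\phi_j/\phi_i)\,d\tilde\mu$. Jensen's inequality for the convex function $y\mapsto-\sum_jk_{ij}\log y_j$ gives

$$\lim_N F^N(-\tau)\le\int-(L\log\phi)_i\,d\tilde\mu\le\kappa_*\int\lambda\,d\tilde\mu=\kappa_*\frac{U_i'(-\tau)}{U_i(-\tau)}.$$

Here $U_i'(-\tau)=\lim_N\omega_Nz_i^N(-\tau)$. So (13) and (17) give (18).

*Case 2: $\omega_\infty=0$.* Put $f^N=(\Delta+a_0r_N^{-2})u^N/\omega_N$. This is a nonnegative solution on $Z_{r_N/2}$. At each fixed $t<0$, equation (1) gives

$$Lu^N=\omega_N(z^N-Df^N)+O(r_N^{-2}).\tag{19}$$

Pairing with $\pi$ and using $r_N^{-2}\le\omega_N$ shows that $f^N$ is tame. Thus $Lu^N(-\tau)=O(\omega_N)$. Since $\ker L$ consists of the constants,

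$$u_j^N(-\tau)-u_i^N(-\tau)=O(\omega_N)\quad\text{for all }j.$$

By (13), $u_i^N(-\tau)\to1$. Expanding the logarithms, we get

$$F^N(-\tau)=-(Lu^N)_i(-\tau)+o(\omega_N)=O(\omega_N).\tag{20}$$

Now (14) and (16) give $Nr_N^{-2}=O(\omega_N)$. So the error term in (19) is $o(\omega_N)$.

By Lemma 8 we may assume that $z^N\to z$ and $f^N\to f$, with representing measures $\mu_z$ and $\mu_f$. By (19), $\pi\cdot z=\pi\cdot Df$ on $(-\infty,0)$. Uniqueness of Laplace transforms and (6) give

$$\mu_z=(\pi\cdot D\phi)\,\mu_f\ge\bar d\,\mu_f.$$

Hence $z\ge\bar df$. Using (19), (20), (7) and (17),

$$\lim_N\frac{F^N(-\tau)}{\omega_N}=d_if_i(-\tau)-z_i(-\tau)\le\Big(\frac{d_+}{\bar d}-1\Big)z_i(-\tau)\le\kappa_*e^{k_+\tau}.$$

This proves (18). ∎

**Proof of Theorem 1.** Since $\theta>\theta_*$, we can choose $\kappa>\kappa_*$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)/(1+\kappa)=1-\theta$. At the point $(t,x)$, use the cylinder of radius $r=\min(\sqrt t,\rho,K^{-1/2})$. By (2), Lemma 6 and Proposition 9,

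$$E_i=\partial_tv_i-d_i\Delta v_i-(Lv)_i\le(1+\kappa)\partial_tv_i+\varepsilon E_i+Cr^{-2}.$$

Rearranging and dividing by $1+\kappa$ gives $Q_i^\theta\le Cr^{-2}$. ∎

## 4. Representation of positive solutions

Suppose $\mathrm{Ric}\ge0$. For $f\ge0$ define

$$(S_tf)_i=\mathbb E_i\big[e^{A_t\Delta}f_{Y_t}\big].$$

For $f\in C_c^\infty$, formula (4) and the spectral theorem show that $S_tf$ solves (1) with initial value $f$. By the Gaussian upper bound of [LY], $S_tf$ vanishes at spatial infinity, uniformly for bounded $t$.

**Lemma 10.** *Every positive solution on $(0,T)\times M$ satisfies $u(t,\cdot)=S_{t-t_0}u(t_0,\cdot)$ for $0<t_0<t<T$.*

*Proof.* Choose $0\le f^N\in C_c^\infty$ increasing to $u(t_0,\cdot)$, with $f^N=u(t_0,\cdot)$ on $B(o,N)$. The maximum principle gives $S_{t-t_0}f^N\le u(t,\cdot)$. By monotone convergence and interior parabolic estimates, $S_{t-t_0}f^N$ converges in $C^\infty_{loc}$ to the solution $S_{t-t_0}u(t_0,\cdot)$.

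The difference $w=u-S_{t-t_0}u(t_0,\cdot)$ satisfies $0\le w\le u-S_{t-t_0}f^N$ for every $N$. So $w\to0$ locally uniformly as $t\downarrow t_0$. Extended by zero, $w$ is a distributional solution on $(-\infty,T)\times M$, and hence a smooth one.

Lemma 7 with $r\to\infty$ gives $\partial_tw\ge0$. Repeating this, all time derivatives of $w$ are nonnegative. By Bernstein's theorem, each $w_i(\cdot,x)$ is the Laplace transform of a nonnegative measure. It vanishes for $t<t_0$, so it vanishes identically. ∎

## 5. Proof of Theorem 2(b)–(d)

Let $g_a(x)=(4\pi a)^{-n/2}e^{-|x|^2/(4a)}$. On $\mathbb R^n$, the operator $S_t$ is convolution with the matrix

$$\mathcal K_t(x)_{il}=\mathbb E_i[g_{A_t}(x);Y_t=l].$$

Each column of $\mathcal K$ is a positive solution.

### Reduction to the kernel

The expression

$$u_iQ_i^\theta=(1-\theta)\Big[d_i\frac{|\nabla u_i|^2}{u_i}+\sum_jk_{ij}\Big(u_j-u_i+u_i\log\frac{u_i}{u_j}\Big)\Big]-\partial_tu_i$$

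is convex and homogeneous of degree one in $(u,\nabla u_i,\partial_tu_i)$.

Suppose every column satisfies $Q^\theta\le h(t)$, with $h$ continuous. By Jensen's inequality, so does $S_tf$ for every nonzero $0\le f\in C_c^\infty$. The approximation in Lemma 10 then gives $Q^\theta\le h(t-t_0)$ for every positive solution. Letting $t_0\to0$, we get $G_\theta\le h$. So it suffices to estimate the columns.

### Equal diffusivities

If all $d_i=d$, then $\mathcal K_t=g_{dt}\,p_t$. By (2), the $l$-th column has

$$Q_i^0=\frac n{2t}-\big(L\log p_t(\cdot,l)\big)_i.$$

This proves the formula in (d). The bound on $\varphi$ follows from (3) and the exponential convergence of $p_t$. It also proves (b) when $\theta=\theta_*=0$.

From now on assume $\theta>0$ and $\theta\ge\theta_*$, and let $u$ be the $l$-th column.

### Bounded times and the far field

We have $|\nabla g_a|^2/g_a=\Delta g_a+ng_a/(2a)$ and $A_t\ge d_-t$. So Cauchy–Schwarz gives $-\Delta v_i\le n/(2d_-t)$.

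Apply (2) and (15) with $r=\sqrt t$, so that $\omega=\partial_tv_i+(b_0+16)/t>0$. We obtain

$$Q_i^\theta\le-\theta\omega+C\log(2+\omega)+C/t.\tag{21}$$

In particular $Q_i^\theta\le C+C/t$, which suffices on bounded time intervals.

Since $\nabla g_a=-xg_a/(2a)$, we also have $|\nabla v_i|\ge|x|/(2d_+t)$. For $t\ge1$ this gives

$$\partial_tv_i\ge d_i(\Delta v_i+|\nabla v_i|^2)-k_+\ge c|x|^2/t^2-C.$$

By (21), there is $V$ such that $Q_i^\theta\le0$ whenever $t\ge1$ and $|x|\ge Vt$.

### The region $|x|\le Vt$ for large $t$

Put $H(\xi)=\lambda(\xi\cdot\xi)$. Then $\nabla H(0)=0$ and $\nabla^2H\ge2d_-I$. So there is a unique $\xi\in\mathbb R^n$ with $\nabla H(\xi)=-x/t$, and it satisfies $|\xi|\le V/(2d_-)$. All estimates below are uniform for $\xi$ in this ball.

Write $\zeta=\xi+\mathrm i\eta$ and $z=\zeta\cdot\zeta$. Shift the contour in the Fourier integral for $g_a$ and use (4). This gives

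$$\mathcal K_t(x)=(2\pi)^{-n}\int_{\mathbb R^n}e^{\zeta\cdot x}e^{t(L+zD)}\,d\eta.$$

The formula holds for every fixed $\xi$. So applying $\nabla_x$ or $\partial_t$ inserts the factor $\zeta$ or $L+zD$, respectively. Since $\operatorname{Re}z=|\xi|^2-|\eta|^2$, (4) and (5) give

$$\|e^{t(L+zD)}\|\le Ce^{tH(\xi)-d_-t|\eta|^2}.\tag{22}$$

The Perron eigenvalue is simple, and all other eigenvalues have strictly smaller real part. So there is $\eta_0>0$ such that, for $|\eta|\le\eta_0$,

$$e^{t(L+zD)}=e^{tH(\zeta)}\Pi(z)+O\big(e^{t(H(\xi)-c)}\big).$$

Here $H$ is continued analytically and $\Pi$ is the analytic eigenprojection. For real $s$, the columns of $\Pi(s)$ are positive multiples of $\phi(s)$.

Remove the common factor $(2\pi)^{-n}e^{\xi\cdot x+tH(\xi)}$. Up to errors $O(e^{-ct})$, the quantities $u_j$, $\nabla u_i$ and $\partial_tu_i$ become

$$\int_{|\eta|\le\eta_0}e^{t\Phi(\eta)}h(\eta)\,d\eta,\qquad\Phi(\eta)=H(\zeta)-H(\xi)-\mathrm i\eta\cdot\nabla H(\xi),$$

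with $h=\Pi_{jl}(z)$, $h=\zeta\,\Pi_{il}(z)$ and $h=H(\zeta)\Pi_{il}(z)$, respectively.

We have $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $\nabla^2\Phi(0)=-\Sigma$, where $\Sigma=\nabla^2H(\xi)$. By (22), $\operatorname{Re}\Phi\le-d_-|\eta|^2$. Laplace's method with complex phase [H, Theorem 7.7.5] shows that the integral equals

$$(2\pi/t)^{n/2}(\det\Sigma)^{-1/2}\big(h(0)+h_1(\xi)/t+O(t^{-2})\big).$$

The coefficient $h_1$ is smooth in $\xi$. It equals $\frac12\operatorname{tr}(\Sigma^{-1}\nabla^2h(0))$ whenever $h(0)=0$ and $\nabla h(0)=0$.

Now $Q_i^\theta$ is a smooth function of the ratios $u_j/u_i$, $\nabla u_i/u_i$ and $\partial_tu_i/u_i$. Their leading terms are $\phi_j/\phi_i$, $\xi$ and $H(\xi)$, which are the values for the plane wave. Therefore

$$Q_i^\theta=q_i(\xi)+\psi(\xi)/t+O(t^{-2}),\tag{23}$$

with $\psi$ smooth. By (8), $q_i\le0$. This completes the proof of (b).

At $\xi=0$ we have $\nabla v_i=O(1/t)$ and $v_j-v_i=O(1/t)$, so $E_i=O(t^{-2})$. The amplitude of $\partial_tu_i$ then satisfies $h(0)=0$, $\nabla h(0)=0$ and $\nabla^2h(0)=-\Pi_{il}(0)\Sigma$. Hence $\partial_tv_i=-n/(2t)+O(t^{-2})$, and $\psi(0)=n/2$. This gives the lower bound in (c).

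If $\theta>\theta_*$, then (6) and (8) give $q_i(\xi)\le-c|\xi|^2$. By (23),

$$Q_i^\theta\le\frac n{2t}-c|\xi|^2+\frac{C|\xi|}t+\frac C{t^2}\le\frac n{2t}+\frac{C'}{t^2}.$$

Combining the regions, every column satisfies $Q^\theta\le\frac n{2t}+\frac{C}{t(1+t)}$ for all $t>0$. This proves (c). ∎

## 6. Proof of Theorem 3

We use the scalar Harnack inequality of [LY]. If $\mathrm{Ric}\ge0$, $h\ge0$ and $a,a'>0$, then

$$e^{a\Delta}h(x_1)\le(1+a'/a)^{n/2}e^{R^2/(4a')}\,e^{(a+a')\Delta}h(x_2).\tag{24}$$

**(a)** By Lemma 10, $u_i(t_1,\cdot)=e^{a\Delta}h$ for some $h\ge0$, where $a=d_-(t_1-t_0)$. Apply (24) with $a'=A_\tau$ and let $t_0\to0$. Since $1+A_\tau/(d_-t_1)\le d_+t_2/(d_-t_1)$, we get

$$\big(e^{A_\tau\Delta}u_i(t_1,\cdot)\big)(x_2)\ge\Big(\frac{d_-t_1}{d_+t_2}\Big)^{n/2}e^{-R^2/(4A_\tau)}u_i(t_1,x_1).$$

Insert this into $u(t_2,\cdot)=S_\tau u(t_1,\cdot)$ and keep only the event $Y_\tau=i$. This proves (a).

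**(b)** We bound $J$ from below by exponential tilting. Let $\tau\ge1$ and $R\le V\tau$. Choose $\beta\in[0,V/(2d_-)]$ with $2\beta\lambda'(\beta^2)=R/\tau$. Put $s=\beta^2$ and $X=(A_\tau-\tau\lambda'(s))/\sqrt\tau$. Completing the square gives

$$\frac{R^2}{4A_\tau}=\beta R-sA_\tau+\frac{s\tau X^2}{A_\tau}\le\beta R-sA_\tau+\frac{sX^2}{d_-}.$$

By (3), (5) and the Markov property at time $\tau-1$,

$$W:=\mathbb E_j[e^{sA_\tau};Y_\tau=i]\ge ce^{\tau\lambda(s)}.$$

Let $\tilde{\mathbb E}$ denote expectation with density $W^{-1}e^{sA_\tau}\mathbf 1_{\{Y_\tau=i\}}$ relative to $\mathbb E_j$. By (5) and Taylor's theorem,

$$\tilde{\mathbb E}e^{\pm X}\le C\exp\big(\tau\lambda(s\pm\tau^{-1/2})-\tau\lambda(s)\mp\sqrt\tau\lambda'(s)\big)\le C.$$

So $\tilde{\mathbb E}X^2\le C$. Jensen's inequality now yields

$$J\ge e^{-\beta R}\,W\,e^{-s\tilde{\mathbb E}X^2/d_-}\ge c\,e^{-\tau\Lambda(R/\tau)}.$$

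This proves the second bound in (b). By (6), $\Lambda(b)\le b^2/(4\bar d)$, so the first bound holds for $R\le V\tau$ as well.

It remains to prove the first bound for $R\ge V\tau$, for one value of $V$. If all $d_i$ are equal, it follows from (a) and (3). Otherwise fix $\varepsilon>0$ with $d':=(1-2\varepsilon)d_+>\bar d$. Consider the event that $Y$ stays in one state of diffusivity $d_+$ during $[\varepsilon,\tau-\varepsilon]$ and that $Y_\tau=i$. It has probability at least $ce^{-k_+\tau}$, and $A_\tau\ge d'\tau$ on it. Hence

$$J\ge c\,e^{-k_+\tau-R^2/(4d'\tau)}\ge c\,e^{-R^2/(4\bar d\tau)},$$

provided that $V^2(1/\bar d-1/d')\ge4k_+$.

For optimality on $\mathbb R^n$, note that $\mathcal K_t(0)_{il}$ is comparable to $t^{-n/2}$ for $t\ge1$. So the exponent $n/2$ cannot be lowered.

Next fix $b=R/\tau$ and let $\beta$ attain the supremum defining $\Lambda(b)$. The plane wave with $\xi=\beta(x_1-x_2)/R$ has $\mathcal H=(\phi_i/\phi_j)e^{\tau\Lambda(b)}$. Taking $t_1=\tau\to\infty$ shows that $\Lambda$ is optimal. Since $\Lambda(b)\sim b^2/(4\bar d)$ as $b\to0$, the constant $4\bar d$ is optimal too.

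**(c)** Here Lemma 10 reads

$$u_i(t,\cdot)=\sum_lp_{t-t_0}(i,l)\,e^{d(t-t_0)\Delta}u_l(t_0,\cdot).$$

Apply (24) to each term and let $t_0\to0$. This gives the inequality. On $\mathbb R^n$, equality holds for $u_i(t,x)=p_t(i,l)\,g_{dt}(x-y)$, where $l$ attains the maximum and $y=x_1-t_1(x_2-x_1)/\tau$. ∎

## References

[DS] *Li–Yau inequalities on Dirichlet spaces*, arXiv:2612.09973 (2026).

[FP] J. Földes, P. Poláčik, *On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry*, Discrete Contin. Dyn. Syst. 25 (2009), 133–157.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[KZ] S. Kräss, R. Zacher, *Li-Yau type and Harnack estimates for systems of reaction-diffusion equations via hybrid curvature-dimension condition*, arXiv:2312.12572 (2023).

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.

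[LZ] F. Lin, Q. S. Zhang, *On ancient solutions of the heat equation*, arXiv:1712.04091 (2017).

[WZ] F. Weber, R. Zacher, *Li–Yau inequalities for general non-local diffusion equations via reduction to the heat kernel*, Math. Ann. 385 (2023), 393–419.

[Z] R. Zacher, *Li–Yau and Harnack estimates for nonlocal diffusion problems*, arXiv:2604.00645 (2026).
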